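\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\vs}{\varsigma}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\title[The Riemann problem for relativistic gases]{The Riemann problem of the relativistic Euler system for gases with arbitrary internal states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Riemann problem of the relativistic Euler system with the generalized Synge energy, for every density of internal states with finite partition function. For arbitrary data, including tangential velocities, there is exactly one self-similar solution of locally bounded variation satisfying Liu's entropy condition, and we determine when it contains a vacuum. Genuine nonlinearity is not assumed, and it fails for some gases with two internal levels. We prove that it holds for every polytropic gas, with any number $D\geq3$ of degrees of freedom, so that these gases have the classical wave structure. The earlier theory, due to Ruggeri, Xiao and Zhao, covers $D=3$ and $D=5$. The proofs use an obstacle problem for the wave curves and moment identities for the equilibrium distribution, and need no estimates of Bessel functions.
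\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Riemann problem} asks for the evolution of two constant states that initially meet along a plane. Lax \cite{Lax} solved it for nearby states of a strictly hyperbolic system whose fields are genuinely nonlinear or linearly degenerate. For large data the answer depends on the constitutive equations. In classical gas dynamics, Smith \cite{Smith} showed that convexity of the isentropes does not by itself guarantee uniqueness. Without convexity, a single wave may combine shocks and continuous fans. Such waves were studied by Wendroff \cite{Wendroff} and Liu \cite{Liu}; see also \cite{Dafermos,MP}.

We consider this problem for a relativistic gas. We take units in which the light velocity, the particle mass and the Boltzmann constant equal $1$. For fields depending only on $(t,x)$, the relativistic Euler system is
\begin{equation}\label{euler}
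\begin{gathered}
\partial_t(nu^0)+\partial_x(nu^1)=0,\qquad
\partial_tT^{0\beta}+\partial_xT^{1\beta}=0\quad(\beta=0,1,2,3),\\
T^{\alpha\beta}=(e+p)u^\alpha u^\beta-p\,g^{\alpha\beta}.
\end{gathered}
\end{equation}
Here $n$ is the particle number, $e$ the energy, $p$ the pressure, $u^\alpha$ the four-velocity, and the metric has signature $(+,-,-,-)$. Let $T$ be the temperature and $h=(e+p)/n$ the enthalpy. We describe a state by
\[
\bu=(p,T,w,z)\in(0,\infty)^2\times\bbr\times\bbr^2,\qquad w=\artanh\frac{u^1}{u^0},\quad z=h\,(u^2,u^3),
\]
and prescribe
\begin{equation}\label{data}
\bu(0,x)=\bu_L\quad(x<0),\qquad \bu(0,x)=\bu_R\quad(x>0).
\end{equation}

The shock relations of \eqref{euler} go back to Taub \cite{Taub}; see also \cite{Israel,Thorne}. The Riemann problem was solved by Smoller and Temple \cite{ST} for $p$ proportional to $e$, and by Mart\'i and M\"uller \cite{MM} and Chen \cite{Chen} for a constant ratio of specific heats. Pons, Mart\'i and M\"uller \cite{PMM} included tangential velocities. The convexity criterion for a general equation of state is discussed in \cite{Ibanez}, and Berbel, Serna and Marquina \cite{BSM} gave an exact solver for the non-convex case.

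Kinetic theory leads to the energy of Synge \cite{Synge} for a monatomic gas, and to its generalization by Pennisi and Ruggeri \cite{PR} for molecules with an internal energy $I$. If $\phi$ is the density of internal states and $K_2$ the modified Bessel function, these constitutive equations can be written as
\begin{equation}\label{eos}
p=nT,\qquad e=-n\frac{Z'(\gamma)}{Z(\gamma)},\qquad
Z(\gamma)=\int_{[0,\infty)}\frac{K_2(\gamma\mu)}{\gamma\mu}\,\phi(dI),
\end{equation}
where $\gamma=1/T$ and $\mu=1+I$. Our only standing assumption is that $\phi$ is a nonzero nonnegative Borel measure with
\begin{equation}\label{hyp}
\int_{[0,\infty)}e^{-\gamma I}\,\phi(dI)<\infty\qquad\text{for all }\gamma>0.
\end{equation}
Thus discrete and continuous spectra are both allowed. The monatomic gas is $\phi=\delta_0$. The polytropic gas with $D>3$ degrees of freedom is $\phi(dI)=I^a\,dI$, with $a=(D-5)/2>-1$.

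The closest earlier work is that of Ruggeri, Xiao and Zhao \cite{RXZ}. They solved \eqref{euler}--\eqref{eos} with $z=0$ for the monatomic gas and for the diatomic gas $a=0$. In these two cases $e/p$ is expressed through a ratio of two Bessel functions, and their proof rests on fine estimates of that ratio. The recent study of radial self-similar flows by Ruggeri, Thein and Xiao \cite{RTX} concerns the same two gases. We know of no existence and uniqueness theorem for other values of $a$, or for general $\phi$.

Our main result covers all of them. An \emph{admissible solution} is a self-similar weak solution, of locally bounded variation away from the vacuum, whose shocks satisfy Liu's condition (Definition \ref{def-adm}). No wave pattern is presupposed.

\begin{theorem}\label{main}
Assume \eqref{hyp}. For each state $\bu_0$, formula \eqref{Wdef} below defines an increasing homeomorphism
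\[
W(\,\cdot\,;\bu_0):(0,\infty)\to(-\Omega(\bu_0),\infty),\qquad W(p_0;\bu_0)=0,\quad 0<\Omega(\bu_0)\le\infty.
\]
For all states $\bu_L,\bu_R$, the Riemann problem \eqref{euler}--\eqref{eos} has exactly one admissible solution.
\begin{enumerate}
\item[(i)] If $w_R-w_L<\Omega(\bu_L)+\Omega(\bu_R)$, there is no vacuum. The solution consists of a $1$-wave, a contact discontinuity and a $3$-wave, any of which may be trivial. The pressure $p_*$ at the contact is the unique root of
\begin{equation}\label{match}
W(p_*;\bu_L)+W(p_*;\bu_R)=w_L-w_R.
\end{equation}
\item[(ii)] Otherwise, the solution consists of a $1$-wave and a $3$-wave separated by a vacuum, which occupies exactly the region
\[
w_L+\Omega(\bu_L)\le\artanh(x/t)\le w_R-\Omega(\bu_R).
\]
\end{enumerate}
The pressure is monotone across the $1$-wave and across the $3$-wave, and the entropy does not decrease along particle paths.
\end{theorem}

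The second theorem gives the classical wave structure for a class that contains all polytropic gases.

\begin{theorem}\label{main2}
Suppose that $\phi=\delta_0$, or that $\phi$ has a positive density of class $C^1(0,\infty)$ with
\begin{equation}\label{class}
a\le\frac{I\phi'(I)}{\phi(I)}\le a+2\qquad(I>0)
\end{equation}
for some $a>-1$. Then both acoustic fields are genuinely nonlinear at every state. Liu's condition, the Lax inequalities and the growth of entropy select the same shocks. Each acoustic wave in Theorem \ref{main} is a single shock if it raises the pressure of the gas, and a single rarefaction wave if it lowers it. Moreover $\Omega(\bu_0)<\infty$, and for $z_0=0$,
\begin{equation}\label{Omega0}
\Omega(\bu_0)=\int_0^{p_0}\frac{\sqrt{e_p}}{e+p}\,dp ,
\end{equation}
where the derivative $e_p$ and the integral are taken along the isentrope of $\bu_0$.
\end{theorem}

For $z=0$, the numbers $w_L+\Omega(\bu_L)$ and $w_R-\Omega(\bu_R)$ are then the Riemann invariants $\bar r_L$ and $\bar s_R$ of \cite{RXZ}. The result of that paper is recovered by taking $\phi=\delta_0$ or $\phi(dI)=dI$. Some restriction on $\phi$ is necessary in Theorem \ref{main2}: by Proposition \ref{nonconvex}, a gas with two internal levels can have admissible expansion shocks.

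We use the volume $X=h/n$, in which relativistic shock theory resembles the classical one \cite{Israel,Thorne}, and the invariance of $z$ across acoustic waves \cite{PMM}. We describe a whole acoustic wave by a function $X(p)$ that is the concave or convex envelope of a function depending on $X$ itself. Envelope fixed points were used for waves of small amplitude by Bianchini and Bressan \cite{BB}. Here the bound \eqref{theta}, which is independent of $\phi$, lets us solve the fixed point problem uniquely at any amplitude. Two inequalities for the relative Lorentz factor then give the monotonicity of the velocity.

Section \ref{sec2} defines admissible solutions and Section \ref{sec3} constructs the wave curves. Section \ref{sec4} treats genuine nonlinearity, and Section \ref{sec5} completes the proofs. The moment estimates are proved in two appendices, which do not depend on Sections \ref{sec3}--\ref{sec5}.

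\section{Entropy principle and admissible solutions}\label{sec2}

\subsection{Entropy and sub-luminal sound velocity}
The entropy $S=\ln Z+\gamma e/n-\ln n$ satisfies the Gibbs equation $T\,dS=dh-dp/n$. Put
\[
r=\frac ep,\qquad c_V=\frac{d(e/n)}{dT}.
\]
Both depend on $T$ only. The following proposition is proved in Appendix 1.

\begin{proposition}\label{thermo}
Under \eqref{hyp}, we have $r>3$, $c_V>3/2$ and $rc_V>9$ for all $T>0$.
\end{proposition}

Along an isentrope $d\ln p=(c_V+1)\,d\ln T$, so $p$ runs over $(0,\infty)$, and
\begin{equation}\label{ep}
e_p=\frac{c_V(r+1)}{c_V+1}>3,
\end{equation}
because $c_V(r-2)>9(r-2)/r>3$. Thus the sound velocity is less than $1/\sqrt3$ for every $\phi$. For $\phi=\delta_0$ this was conjectured in \cite{SS} and proved in \cite{Calvo}.

The enthalpy $h$ increases with $T$, from a limit $h_*\ge1$ to $\infty$. Define $\Theta$ by $\Theta(h^2/2)=hT$. Since $dh/dT=c_V+1$ and $h/T=r+1$,
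\begin{equation}\label{theta}
0<\Theta'=\frac1{r+1}+\frac1{c_V+1}<\theta:=\frac{13}{20}.
\end{equation}
We extend $\Theta$ by zero to $(-\infty,h_*^2/2]$. It is then nondecreasing and $\theta$-Lipschitz on $\bbr$, and smooth where it is positive. Set
\[
X=\frac hn,\qquad q=\sqrt{h^2+|z|^2},\qquad H=\frac{q^2}2 .
\]
Then $pX=\Theta(H-|z|^2/2)$. The vector $z$ will be constant in each acoustic wave, and we write $\Theta(H)$ for $\Theta(H-|z|^2/2)$ from now on. At fixed $z$ we have
\begin{equation}\label{gibbs}
pX=\Theta(H),\qquad hT\,dS=dH-X\,dp.
\end{equation}
Along an isentrope, therefore, $dH/dp=X$ and
\begin{equation}\label{LG}
\begin{gathered}
\frac{dX}{dp}=-\Lambda,\qquad \frac{d^2X}{dp^2}=\frac{XG}{p^2},\\
\Lambda:=(1-\Theta')\frac Xp>0,\qquad G:=\Theta\Theta''+(1-\Theta')(2-\Theta').
\end{gathered}
\end{equation}
The function $G$ depends on $T$ only.

\subsection{Self-similar form and characteristic velocities}
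For $|x|<t$ let $\sigma=\artanh(x/t)$, and put
\[
V^\pm=h(u^0\pm u^1)=qe^{\pm w},\qquad
j=n(u^1\cosh\sigma-u^0\sinh\sigma)=\frac qX\sinh(w-\sigma).
\]
For functions of $\sigma$, a conservation law $\partial_tJ^0+\partial_xJ^1=0$ is equivalent to
\begin{equation}\label{cons}
d(J^1\cosh\sigma-J^0\sinh\sigma)=(J^1\sinh\sigma-J^0\cosh\sigma)\,d\sigma .
\end{equation}
For the currents $nu^\alpha$, $T^{\alpha0}\pm T^{\alpha1}$ and $(T^{\alpha2},T^{\alpha3})$, the bracket on the left equals $j$, $jV^\pm\pm pe^{\pm\sigma}$ and $jz$, respectively. Hence a function $\bu(\sigma)$ of bounded variation solves \eqref{euler} if and only if, in the sense of measures,
\begin{equation}\label{ss}
dj=-\frac qX\cosh(w-\sigma)\,d\sigma,\qquad
j\,dV^\pm=\mp e^{\pm\sigma}dp,\qquad j\,dz=0 .
\end{equation}
The first equation makes $j$ locally Lipschitz, so the products are well defined.

\begin{lemma}\label{path}
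Consider a Lipschitz path $(\sigma,j,p,V^+,V^-)$ with $j\ne0$ and $V^\pm>0$. Define $q,w,X,H$ by $V^\pm=qe^{\pm w}$, $jX=q\sinh(w-\sigma)$ and $H=q^2/2$. If $X>0$ and the first two relations in \eqref{ss} hold along the path, then
\begin{equation}\label{pathid}
dX=-\frac{dp}{j^2},\qquad dH=X\,dp,\qquad dw=-\frac{\cosh(w-\sigma)}{jq}\,dp .
\end{equation}
\end{lemma}

\begin{proof}
Differentiate $2jX=V^+e^{-\sigma}-V^-e^{\sigma}$, $2H=V^+V^-$ and $2w=\ln(V^+/V^-)$. In the first identity the terms in $d\sigma$ cancel with $2X\,dj$.
\end{proof}

Apply the same calculation to infinitesimal jumps at fixed $\sigma$ and $j$. If $j\ne0$, such a jump has $dz=0$ and $dS=0$, and it exists exactly when $j^2\Lambda=1$. If $j=0$, then $dp=dw=0$, while $dT$ and $dz$ are free. So the system is hyperbolic, and its characteristic velocities are the hyperbolic tangents of
\[
w-\arsinh\frac X{q\sqrt\Lambda},\qquad w,\qquad w+\arsinh\frac X{q\sqrt\Lambda}.
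\]
We number these fields $1,2,3$. The second has multiplicity three and is linearly degenerate.

\subsection{Hugoniot curve and entropy condition}
A jump with $j=0$ is a contact discontinuity: $p$ is continuous and $w=\sigma$ on both sides. A jump with $j\ne0$ is a shock. Let $\bu_0$ be its upstream state, which is on the left if $j>0$ and on the right if $j<0$, and let $\bu_1$ be its downstream state. By \eqref{ss}, $z_1=z_0$ and $p_1\ne p_0$.

Interpolate $(p,V^+,V^-)$ linearly between the two states, keeping $\sigma$ and $j$ fixed. We call this path the \emph{Rayleigh segment}. By Lemma \ref{path}, $X$ and $H$ are given on it by
\begin{equation}\label{rayleigh}
\ell(p)=X_0-\frac{p-p_0}{j^2},\qquad H_\ell(p)=H_0+\frac{X_0+\ell(p)}2\,(p-p_0).
\end{equation}
At $p=p_1$ this is Taub's adiabat. For $p>0$, let
\[
\Phi_p(\xi)=p\xi-\Theta\Big(H_0+\frac{X_0+\xi}2\,(p-p_0)\Big).
\]
By \eqref{theta}, $\Phi_p$ is increasing with slope at least $p/2$, so it has a unique zero $X^\sharp(p)$. Also, $\Phi_p(X_0)$ has the sign of $p-p_0$, and $\Phi_p(0)<0$ for $p>p_0$. Hence $X^\sharp(p)>0$, and
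\[
j^\sharp(p)^2:=\frac{p-p_0}{X_0-X^\sharp(p)}>0\qquad(p\ne p_0).
\]
Thus the Hugoniot curve of $\bu_0$ is parametrized by $p\in(0,\infty)$. Since $|\sigma-w_0|=\arsinh(|j|X_0/q_0)$, the speed of a shock relative to the upstream gas increases with $|j|$. \emph{Liu's condition} \cite{Liu} therefore reads
\[
j^\sharp(p)^2\le j^2\qquad\text{for all $p$ strictly between $p_0$ and $p_1$}.
\]
It says that $(p_1-p_0)(\ell-X^\sharp)\ge0$. As $\Phi_p$ is increasing, it is equivalent to
\begin{equation}\label{liu}
(p_1-p_0)\Big(\ell(p)-\frac{\Theta(H_\ell(p))}p\Big)\ge0\qquad\text{between $p_0$ and $p_1$}.
\end{equation}

\begin{definition}\label{def-adm}
An \emph{admissible solution} is a weak solution of \eqref{euler} that equals $\bu_L$ for $x\le-t$, equals $\bu_R$ for $x\ge t$, and is a function $\bu(\sigma)$ for $|x|<t$, with the following properties.
\begin{enumerate}
\item[(a)] $\bu=\bu_L$ near $\sigma=-\infty$ and $\bu=\bu_R$ near $\sigma=+\infty$.
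\item[(b)] There is a closed, possibly empty set $\mathcal V\subset\bbr$, the vacuum, at whose points $nu^\alpha$ and $T^{\alpha\beta}$ vanish and are continuous. On compact intervals disjoint from $\mathcal V$, the function $(\ln p,\ln T,w,z)$ has bounded variation.
\item[(c)] Every shock satisfies Liu's condition.
\end{enumerate}
Solutions that agree almost everywhere are identified.
\end{definition}

\section{Relativistic gas with arbitrary internal states}\label{sec3}

\subsection{Structure of the wave curves}
Fix a state $\bu_0$ and a pressure $p_*>0$ with $p_*\ne p_0$. Let $J$ be the closed interval with endpoints $p_0,p_*$, and let $\vs=\operatorname{sign}(p_*-p_0)$. For $X\in C(J)$ put
\[
H_X(p)=H_0+\int_{p_0}^pX,\qquad f_X(p)=\frac{\Theta(H_X(p))}p .
\]
We drop the subscript when there is no ambiguity. We call $X$ a \emph{profile from $\bu_0$ to $p_*$} if $\vs X$ is the least concave majorant of $\vs f_X$ on $J$. It is \emph{compressive} if $\vs=1$ and \emph{expansive} if $\vs=-1$. The points where $X=f_X$ are its \emph{contact points}, and the components of their complement are its \emph{gaps}. Equivalently, $X$ is a profile if
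\begin{enumerate}
\item[(P1)] $\vs X$ is concave;
\item[(P2)] $\vs(X-f_X)\ge0$, with equality at both endpoints of $J$;
\item[(P3)] $X$ is affine on each gap.
\end{enumerate}
In particular, cutting a profile at an interior contact point gives two profiles. By \eqref{liu}, an affine profile is the Rayleigh segment of an admissible shock.

\begin{lemma}\label{exist}
A profile from $\bu_0$ to $p_*$ exists and is unique. With $M=p_0X_0/\min J$, it satisfies $0<X\le M$, $f>0$ and
\begin{equation}\label{slopes}
\frac{(1-\theta)X_0}{\max J}\le-X'\le\frac M{\min J}\qquad\text{a.e.}
\end{equation}
If it is expansive, then
\begin{equation}\label{fdecr}
f'\le-(1-\theta)f/p .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Existence.} Let $X\in C(J)$ with $0\le X\le M$. If $\vs=-1$, then $0\le pf\le p_0X_0$. If $\vs=1$, then $M=X_0$ and
\begin{equation}\label{fbound}
0<pf\le p_0X_0+\theta X_0(p-p_0).
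\end{equation}
In both cases $0\le f\le M$. Also $pf'=\Theta'X-f$, so $|f'|\le M/\min J$. Passing to the concave or convex envelope preserves these bounds and does not increase distances in $C(J)$. Schauder's theorem gives a fixed point, which is a profile.

If $\vs=-1$, then $0\le X\le f$ gives \eqref{fdecr}. Hence $f\ge X_0$ and $-f'\ge(1-\theta)X_0/p_0$, and the convex envelope $X$ inherits both bounds. If $\vs=1$, then $X\ge f>0$, and \eqref{fbound} gives $f\le X_0-(1-\theta)X_0(p-p_0)/p_*$. The concave envelope lies below the same affine function and agrees with it at $p_0$. This proves \eqref{slopes}.

\emph{Uniqueness.} Use $s=|p-p_0|\in[0,s_*]$ as the variable. For two profiles $X,\tilde X$, let
\[
d=\vs(X-\tilde X),\qquad D(s)=\int_0^sd=H_X-H_{\tilde X}.
\]
Then $d(0)=0$, and $f_X-f_{\tilde X}=\beta D$ for a function $\beta$ with $0\le\beta\le\theta/p$. By (P2),
\begin{equation}\label{contact}
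d\le\vs\beta D\qquad\text{at every contact point of }X .
\end{equation}
On a gap of $X$ the function $d$ is convex. Therefore
\begin{equation}\label{locmax}
\parbox{0.8\textwidth}{an interior local maximum point of $d$, near which $d$ is not constant, is a contact point of $X$.}
\end{equation}
The endpoint $s_*$ is a contact point too.

Let $\vs=1$, and suppose $m=\max d>0$. The first maximum point is a contact point of $X$. There \eqref{contact} gives $m\le\theta m(p-p_0)/p<m$, which is absurd. So $d\le0$, and by symmetry $d=0$.

Let $\vs=-1$, and suppose $d\not\equiv0$. Let $[0,s_0]$ be the largest initial interval on which $d=0$. Choose $\delta>0$ with $s_0+\delta\le s_*$ and $\theta\delta<p_*$. For $s\in(s_0,s_0+\delta]$, let $m>0$ be the maximum of $|d|$ on $[s_0,s]$, first attained at $s'$. Suppose $s'<s$. After exchanging the profiles if necessary, $d(s')=m$. Then \eqref{locmax} and \eqref{contact} give $m\le\theta\delta m/p_*<m$. Hence $s'=s$, which shows that $|d|$ is strictly increasing on $[s_0,s_0+\delta]$.

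We may therefore assume that $d>0$ on a maximal open interval $(s_0,s_1)$, with $s_0<s_1\le s_*$. The first maximum point of $d$ on $[s_0,s_1]$ is either $s_*$ or a point to which \eqref{locmax} applies. At this point $d>0$ and $D>0$, contradicting \eqref{contact}.
\end{proof}

\begin{lemma}\label{nest}
Let $p_1$ lie strictly between $p_0$ and $p_2$, and let $X^{(1)},X^{(2)}$ be the profiles from $\bu_0$ to $p_1,p_2$. Starting from $p_0$, let $\bar p$ be the last contact point of $X^{(2)}$ that is not beyond $p_1$. Then $X^{(1)}=X^{(2)}$ between $p_0$ and $\bar p$, and $\vs(X^{(1)}-X^{(2)})\le0$ between $\bar p$ and $p_1$.
\end{lemma}

\begin{proof}
If $\bar p=p_1$, this follows from uniqueness. Otherwise $X^{(2)}$ equals an affine function $\ell$ between $\bar p$ and $p_1$. Let $X$ be the profile to $p_1$ from the state that $X^{(2)}$ reaches at $\bar p$. Define $d$ and $D$ as in the preceding proof, with $\tilde X=\ell$ and $s=|p-\bar p|$. Statements \eqref{contact} and \eqref{locmax} still hold, since $\vs(\ell-f_\ell)\ge0$.

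Now $d$ is concave and $d(0)=0$. If $m=\max d>0$, then $0\le D\le ms$ at the first maximum point. There \eqref{contact} gives $m\le\theta m$ if $\vs=1$, and $m\le0$ if $\vs=-1$. Hence $d\le0$.

It follows that the function equal to $X^{(2)}$ up to $\bar p$, and to $X$ after $\bar p$, satisfies (P1) also at $\bar p$. It clearly satisfies (P2) and (P3), so it is $X^{(1)}$.
\end{proof}

\subsection{Monotonicity of the velocity}
Along the profile from $\bu_0$ to $p_*$, put $q=\sqrt{2H}$ and define
\begin{equation}\label{Wdef}
Q=\sqrt{X^2-q^2X'},\qquad W(p_*;\bu_0)=\int_{p_0}^{p_*}\frac Q{q^2}\,dp ,
\end{equation}
with $W(p_0;\bu_0)=0$. We shall see that $|W|$ is the change of $w$ across the corresponding wave.

\begin{lemma}\label{lorentz}
Let $X_1,q_1$ be the final values of the profile from $\bu_0$ to $p_1$, and let $\Gamma=\cosh W(p_1;\bu_0)$. Then
\begin{equation}\label{ineq1}
2q_0q_1\Gamma\le q_0^2+q_1^2+(p_1-p_0)(X_0-X_1).
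\end{equation}
If the profile is compressive, then also
\begin{equation}\label{ineq2}
q_0q_1\Gamma\le q_1^2-(p_1-p_0)X_1 .
\end{equation}
Both are equalities when the profile is affine.
\end{lemma}

\begin{proof}
Since $H'=X$, we have $d(Q^2)=-q^2\,dX'$ as measures. So $\vs Q$ is nondecreasing, and $Q$ is constant if $X$ is affine. Let $\omega(p)=\int_{p_0}^pQ/q^2$ and
\[
A^\pm=\pm(qe^{\pm\omega})'=e^{\pm\omega}\,\frac{Q\pm X}q .
\]
Using $q'=X/q$ and $Q^2-X^2=-q^2X'$, we find
\[
A^+A^-=-X',\qquad dA^\pm=\frac{e^{\pm\omega}}q\,dQ .
\]
Thus $A^+$ and $A^-$ are monotone in the same direction. Chebyshev's integral inequality gives $\int_JA^+\int_JA^-\le|J|\int_JA^+A^-$. With $\omega_1=\omega(p_1)$, this reads
\[
(q_1e^{\omega_1}-q_0)(q_0-q_1e^{-\omega_1})\le(p_1-p_0)(X_0-X_1),
\]
which is \eqref{ineq1}.

In the compressive case let $g=q\cosh(\omega-\omega_1)$. Then
\[
dg'=q^{-1}\sinh(\omega-\omega_1)\,dQ\le0,\qquad g'(p_1-)=X_1/q_1 .
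\]
So $g$ lies below its tangent at $p_1$. At $p_0$ this is \eqref{ineq2}. If $Q$ is constant, then $A^\pm$ are constant and $g$ is affine, so equality holds in both estimates.
\end{proof}

\begin{proposition}\label{mono}
The function $W(\,\cdot\,;\bu_0)$ is continuous and strictly increasing on $(0,\infty)$, and tends to $\infty$ as $p_*\to\infty$.
\end{proposition}

\begin{proof}
Since $W$ has the sign of $p_*-p_0$, monotonicity amounts to $|W(p_1)|<|W(p_2)|$ in the situation of Lemma \ref{nest}. This is clear if $\bar p=p_1$, because the integrand in \eqref{Wdef} is positive. Otherwise, discard the common part of the two profiles, and cut $X^{(2)}$ at the end of the gap containing $p_1$. We may thus assume that $X^{(2)}=\ell$ is affine and that $\vs(X^{(1)}-\ell)\le0$. The subscripts $1,2$ will denote the final values of the two profiles. We must show $\Gamma_1<\Gamma_2$.

\emph{Compression.} Here $H_0<H_1\le H_\ell(p_1)<H_2$. Put $\zeta=(p_1-p_0)/p_0$, and add $\zeta$ times \eqref{ineq2} to \eqref{ineq1}. Because $p_iX_i=\Theta(H_i)$, the result is
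\begin{equation}\label{Gbound}
\Gamma_1\le\frac{2\mathcal A(H_1)+\zeta\,\mathcal B(H_1)}{2+\zeta},
\end{equation}
where, with $q=\sqrt{2H}$,
\[
\mathcal A(H)=\frac{q_0^2+q^2}{2q_0q},\qquad
\mathcal B(H)=\frac{q^2+\Theta(H_0)-\Theta(H)}{q_0q}.
\]
For $H>H_0$, the function $\mathcal A$ is increasing, and \eqref{theta} gives
\begin{align*}
q_0q\,(\mathcal B-\mathcal A)&=H-H_0-\big(\Theta(H)-\Theta(H_0)\big)>0,\\
q_0q\,\mathcal B'&=1-\Theta'(H)+\frac{\Theta(H)-\Theta(H_0)}{q^2}>0 .
\end{align*}
So the right side of \eqref{Gbound} is strictly increasing in $\zeta$ and in $H_1$. For the affine profile $\ell$, the relation corresponding to \eqref{Gbound} is an equality, with larger values of both arguments. Hence $\Gamma_1<\Gamma_2$.

\emph{Expansion.} Here $X^{(1)}\ge\ell$, so $H_1\le H_\ell(p_1)$. By \eqref{fdecr},
\[
X_0<X_1\le f_\ell(p_1)<f_\ell(p_2)=X_2 .
\]
The convexity of $X^{(1)}$ then gives
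\[
0<H_0-H_1\le\frac{X_0+X_1}2(p_0-p_1)<\frac{X_0+X_2}2(p_0-p_2)=H_0-H_2 .
\]
Thus $q_2<q_1<q_0$. Since $\mathcal A$ decreases for $H<H_0$, Lemma \ref{lorentz} yields
\begin{align*}
\Gamma_1&\le\mathcal A(H_1)+\frac{(p_0-p_1)(X_1-X_0)}{2q_0q_1}\\
&<\mathcal A(H_2)+\frac{(p_0-p_2)(X_2-X_0)}{2q_0q_2}=\Gamma_2 .
\end{align*}

\emph{Continuity.} At $p_0$ it follows from the bounds in Lemma \ref{exist} and $q\ge1$. Let $p_k\to p_*\ne p_0$, and rescale the profiles to a common interval. They are bounded and equi-Lipschitz. Every uniform limit of a subsequence is a profile to $p_*$, since the envelope is continuous on $C(J)$. By uniqueness the whole sequence converges. By (P1) and \eqref{slopes}, the derivatives converge almost everywhere and boundedly. Hence $W(p_k)\to W(p_*)$.

\emph{Growth.} For $p_*>p_0$ we have $Q/q^2\ge X/q^2=(\ln q)'$, so $W(p_*)\ge\ln(q(p_*)/q_0)$. As $X$ is concave and positive, $H(p_*)-H_0\ge X_0(p_*-p_0)/2$, which tends to $\infty$.
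\end{proof}

\subsection{Expansion to the vacuum}
Define $\Omega(\bu_0)=-W(0+;\bu_0)\in(0,\infty]$. A \emph{profile to $0$} is a function on $(0,p_0]$ whose restrictions to $[p_k,p_0]$ are profiles from $\bu_0$, for some sequence $p_k\downarrow0$.

\begin{lemma}\label{vac}
There is exactly one profile to $0$. It satisfies
\[
\int_0^{p_0}\frac Q{q^2}\,dp=\Omega(\bu_0),\qquad X\to\infty\ \text{ and }\ pX\to0\quad\text{as }p\to0 .
\]
\end{lemma}

\begin{proof}
Let $(\hat p,\bar p)$ be a gap of an expansive profile, on which $X'=-k$. Since $X\le f$ with equality at both ends,
\[
\frac{(1-\theta)X(\hat p)}{\hat p}\le-f'(\hat p)\le k\le-f'(\bar p)\le\frac{X(\bar p)}{\bar p}.
\]
As $X(\hat p)>X(\bar p)$, every gap satisfies $\hat p\ge(1-\theta)\bar p$.

By Lemma \ref{nest}, for small $p_1$ all profiles with final pressure at most $p_1$ agree on $[p_1/(1-\theta),p_0]$. They also have a common contact point in $[p_1/(1-\theta),p_1/(1-\theta)^2]$. Letting $p_1\to0$ gives existence and uniqueness, and the formula for $\Omega$ follows from \eqref{Wdef}.

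The function $X$ is decreasing. At contact points, \eqref{fdecr} gives $X\ge X_0(p_0/p)^{1-\theta}$, so $X\to\infty$. Finally $\int_0^{p_0}X\le H_0$, so $pX(p)\le\int_0^pX\to0$.
\end{proof}

\subsection{From profiles to waves}
A \emph{$1$-wave from $\bu_L$} is a solution of \eqref{ss} on an interval $(-\infty,\sigma_-)$, $\sigma_-\in\bbr$, with the following properties. It equals $\bu_L$ near $-\infty$, the function $(\ln p,\ln T,w,z)$ has locally bounded variation, and all shocks satisfy Liu's condition. Moreover $j>0$, and as $\sigma\uparrow\sigma_-$ we have $j\to0$, while either $\bu$ tends to a state or $p\to0$. The limit $p_*\ge0$ of $p$ is the \emph{final pressure}.

\begin{proposition}\label{waves}
For each $p_*>0$ there is exactly one $1$-wave from $\bu_L$ with final pressure $p_*$. For this wave, $w$ tends to
\[
\sigma_-=w_L-W(p_*;\bu_L).
\]
A $1$-wave with final pressure $0$ exists if and only if $\Omega(\bu_L)<\infty$. It is then unique, $\sigma_-=w_L+\Omega(\bu_L)$, and $nu^\alpha$ and $T^{\alpha\beta}$ tend to $0$ as $\sigma\uparrow\sigma_-$. In every $1$-wave, $p$ is monotone and $S$ is nondecreasing.
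\end{proposition}

\begin{proof}
\emph{Step 1: construction for $p_*>0$.} For $p_*=p_L$ take the constant state. Otherwise let $X$ be the profile from $\bu_L$ to $p_*$. For $j>0$ and $p\in J$, put
\begin{equation}\label{Fdef}
w(p)=w_L-\int_{p_L}^p\frac Q{q^2},\qquad F(j,p)=w(p)-\arsinh\frac{jX(p)}{q(p)} .
\end{equation}
With $Q_j=\sqrt{X^2+q^2/j^2}$, differentiation gives
\begin{equation}\label{Fder}
\partial_pF=\frac Q{q^2}\Big(\frac Q{Q_j}-1\Big),\qquad
\partial_jF=-\frac X{\sqrt{q^2+j^2X^2}}<0 .
\end{equation}
Let $P(j)$ be the set on which the concave function $\vs(X(p)+p/j^2)$ attains its maximum. It is an interval whose endpoints are contact points, by (P3), and it is a single point for all but countably many $j$. By \eqref{slopes}, it moves monotonically from $p_L$, for large $j$, to $p_*$, for small $j$.

Since $\partial_pF$ has the sign of $-X'-1/j^2$, the function $\vs F(j,\cdot)$ attains its minimum exactly on $P(j)$. Hence $\Sigma(j):=F(j,P(j))$ is well defined and locally Lipschitz, and $\Sigma'(j)=\partial_jF(j,P(j))$ almost everywhere. So $\Sigma$ is a decreasing, locally bi-Lipschitz map of $(0,\infty)$ onto $(-\infty,w(p_*))$.

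For $\sigma=\Sigma(j)$ with $P(j)=\{p\}$, let $\bu(\sigma)$ be the state with the values $p$, $H(p)$, $w(p)$ and $z_L$. As $p$ is a contact point, this state has $h/n=X(p)$. By \eqref{Fdef} its particle flux is $j$, and the formula for $\Sigma'$ is the first equation of \eqref{ss}.

For almost every $p\in J$ we have $p\in P(j_p)$, where $j_p=(-X'(p))^{-1/2}$. Put $\sigma_p=\Sigma(j_p)$. Then
\[
X=\frac q{j_p}\sinh(w-\sigma_p),\qquad Q=\frac q{j_p}\cosh(w-\sigma_p),
\]
and therefore
\[
\frac d{dp}\big(qe^{\pm w}\big)=e^{\pm w}\,\frac{X\mp Q}q=\mp\frac{e^{\pm\sigma_p}}{j_p}.
\]
The monotone function $\sigma\mapsto p(\sigma)$ is the generalized inverse of $p\mapsto\sigma_p$. Integrating in $p$ and changing variables gives the second equation of \eqref{ss}.

Jumps occur where $P(j)$ is a nondegenerate interval. There $X$ is affine, and (P2) is Liu's condition \eqref{liu}. Finally, let $S$ be the entropy of the state with the values $(p,H(p))$. By \eqref{gibbs},
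\begin{equation}\label{dS}
hT\,dS=(X-f)\,dp .
\end{equation}
By (P2), $S$ is nondecreasing from $p_L$ to $p_*$.

\emph{Step 2: construction for $p_*=0$.} Apply Step 1 to the profile of Lemma \ref{vac}. Since $X\to\infty$, the set $P(j)$ is still defined for all $j>0$, and $P(j)\to0$ as $j\to0$. For small $j$, let $p$ be an endpoint of $P(j)$. The line through $(p,X(p))$ with slope $-1/j^2$ lies below $X$, hence below $f$, and touches $f$ at $p$. By \eqref{fdecr},
\[
j^{-2}=-f'(p)\ge(1-\theta)X/p,\qquad\text{so}\qquad j^2X^2\le\frac{pX}{1-\theta}\to0 .
\]
Hence $\Sigma(0+)=w_L+\Omega(\bu_L)$. If this number is finite, we obtain a $1$-wave. In that case $w$ is bounded and $1\le h\le q\le q_L$, so $u^\alpha$ is bounded. As $n=h/X\to0$, the quantities $nu^\alpha$ and $T^{\alpha\beta}$ tend to $0$.

\emph{Step 3: the pressure in any $1$-wave is monotone.} By \eqref{ss}, $z=z_L$. Fill each jump with its Rayleigh segment, and parametrize the resulting path by a variable $s$ equal to $\sigma$ plus the variation of $p$. The path is locally Lipschitz, and Lemma \ref{path} applies to it. The function $k=1/j^2$ is continuous and nondecreasing in $s$. It is constant on an interval only if that interval lies in a Rayleigh segment.

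Let $Y=X-\Theta(H)/p$. Then $Y=0$ outside the open Rayleigh segments. By \eqref{liu}, $Y\ge0$ on segments along which $p$ increases, and $Y\le0$ on segments along which $p$ decreases.

Suppose that $p$ is not monotone. Then there are $s_1<s_2$, a level $\tilde p>0$ and a sign $\eta=\pm1$ such that
\[
p(s_1)=p(s_2)=\tilde p,\qquad \eta(p-\tilde p)>0\quad\text{on }(s_1,s_2).
\]
The signs of $Y$ just noted give $\eta Y(s_1)\ge0\ge\eta Y(s_2)$. The interval $(s_1,s_2)$ does not lie in a single segment, so
\[
\delta:=\int_{s_1}^{s_2}|p-\tilde p|\,dk>0 .
\]
Using $dX=-k\,dp$ and $dH=X\,dp$, and integrating by parts, we obtain
\[
X(s_2)-X(s_1)=\eta\delta,\qquad
H(s_2)-H(s_1)=-\frac12\int_{s_1}^{s_2}(p-\tilde p)^2\,dk\le0 .
\]
If $\eta=1$, then $Y(s_2)-Y(s_1)\ge\delta>0$. If $\eta=-1$, then $|p-\tilde p|<\tilde p$, so $H(s_1)-H(s_2)\le\tilde p\,\delta/2$ and $Y(s_2)-Y(s_1)\le-\delta+\theta\delta/2<0$. Both cases contradict the signs of $Y$ at $s_1$ and $s_2$.

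\emph{Step 4: uniqueness.} If $p_*=p_L$, then $p$ is constant by Step 3, and so is $\bu$ by \eqref{ss}. Otherwise, $X$ and $H$ are functions of $p$ along the path, with $X'=-k$ and $H'=X$. The monotonicity of $k$ gives (P1), and the properties of $Y$ give (P2) and (P3). So $X$ is the profile to $p_*$, also when $p_*=0$.

The monotonicity of $k$ shows as well that $p(\sigma\pm)\in P(j(\sigma))$. The last identity in \eqref{pathid} becomes $dw=-Q\,dp/q^2$, so $w$ is given by \eqref{Fdef}. From $jX=q\sinh(w-\sigma)$ we now get $\sigma=\Sigma(j(\sigma))$. The wave is therefore the one constructed above, and $\sigma_-=\Sigma(0+)$. For $p_*=0$ this forces $\Omega(\bu_L)<\infty$.
\end{proof}

\section{Genuine nonlinearity and polytropic gases}\label{sec4}

\subsection{Genuine nonlinearity}
An integral curve of the first field is an isentrope with constant $z$ and $dw=-Q\,dp/q^2$. Define $F$ by \eqref{Fdef} along this curve. The first characteristic velocity is $\tanh F(j,p)$ with $j=\Lambda^{-1/2}$. At this value of $j$, \eqref{Fder} gives $\partial_pF=0$ and $\partial_jF<0$, while \eqref{LG} gives
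\[
\frac{dj}{dp}=\frac{XG}{2p^2\Lambda^{3/2}} .
\]
The third field is symmetric to the first. So both are genuinely nonlinear exactly where $G\ne0$, whatever the tangential velocity. The next two propositions are proved in Appendix 2.

\begin{proposition}\label{genuine}
Under the hypotheses of Theorem \ref{main2}, $G>0$ for all $T>0$, and $c_V$ is bounded.
\end{proposition}

\begin{proposition}\label{nonconvex}
There is $N>0$ such that $G$ changes sign for $\phi=\delta_0+N\delta_1$.
\end{proposition}

\subsection{Lax entropy conditions and entropy growth}
We first record how $G$ restricts the contact points.

\begin{lemma}\label{touch}
At an interior contact point of a profile, $\vs G\le0$.
\end{lemma}

\begin{proof}
The concave function $\vs X$ touches the $C^1$ function $\vs f$ from above. So $X$ is differentiable at this point, with $X'=f'=-\Lambda$. Then $f'=(\Theta'X-f)/p$ is differentiable there too, and $f''=XG/p^2$ as in \eqref{LG}. Since $\vs f\le\vs X$ lies below the common tangent, $\vs f''\le0$.
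\end{proof}

Near a state with $G<0$, weak expansive profiles thus have no interior contact point and are affine. Hence the gas of Proposition \ref{nonconvex} has admissible expansion shocks. When $G>0$ everywhere, we recover the classical picture.

\begin{proposition}\label{lax}
Suppose $G>0$ for all $T$. Then every expansive profile is an isentrope and every compressive profile is affine. For a shock with upstream state $\bu_0$ and downstream state $\bu_1$, the following are equivalent:
\begin{enumerate}
\item[(a)] $p_1>p_0$;
\item[(b)] Liu's condition holds;
\item[(c)] the Lax inequalities $\Lambda_1<j^{-2}<\Lambda_0$ hold, that is, the flow through the shock is supersonic upstream and subsonic downstream;
\item[(d)] $S_1>S_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{LG} an isentrope is strictly convex, and it satisfies $X=f_X$. So it is the expansive profile. By Lemma \ref{touch}, a compressive profile has no interior contact point. It is therefore an affine function $\ell$, with $Y=\ell-f_\ell>0$ in the interior.

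Consider a shock with $p_1>p_0$. The compressive profile to $p_1$ ends at the unique zero $X^\sharp(p_1)$ of $\Phi_{p_1}$, so it is the Rayleigh segment of this shock. This gives (b), and \eqref{dS} gives (d). At either endpoint $Y'=\Lambda-j^{-2}$. If $Y'$ vanished there, we would have $Y''=-XG/p^2<0$, contradicting $Y>0$ in the interior. Hence $Y'(p_0)>0>Y'(p_1)$, which is (c).

If $p_1<p_0$, exchange the two states. The Rayleigh segment is unchanged, and the preceding argument shows that (b), (c) and (d) all fail.
\end{proof}

\section{Proof of the main theorems}\label{sec5}

The properties of $W$ in Theorem \ref{main} are those of Proposition \ref{mono}. The reflection $x\mapsto-x$ changes the signs of $w$, $\sigma$ and $j$, and turns $1$-waves into \emph{$3$-waves}. By Proposition \ref{waves}, the $3$-wave from $\bu_R$ with final pressure $p_*>0$ occupies $(\sigma_+,\infty)$, where $\sigma_+=w_R+W(p_*;\bu_R)$. For $p_*=0$ we have $\sigma_+=w_R-\Omega(\bu_R)$.

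\subsection{Vacuum condition}
Consider any admissible solution. The quantities $nu^\alpha$ and $T^{\alpha\beta}$ are bounded, so by \eqref{cons} the flux $j$ is locally Lipschitz and nonincreasing on $\bbr$. It vanishes on $\mathcal V$ and is strictly decreasing near every point outside $\mathcal V$. It is positive near $-\infty$ and negative near $+\infty$.

The zero set of $j$ is therefore a compact interval $[\sigma_-,\sigma_+]$. A zero outside $\mathcal V$ would be the only zero. So either $\mathcal V$ is empty and $\sigma_-=\sigma_+$, or $\mathcal V=[\sigma_-,\sigma_+]$. In the latter case $p\to0$ at $\sigma_\pm$, because $p\le T^{11}$. In both cases the solution is a $1$-wave on $(-\infty,\sigma_-)$ and a $3$-wave on $(\sigma_+,\infty)$.

If $\mathcal V\ne\emptyset$, Proposition \ref{waves} determines both waves and gives
\[
w_L+\Omega(\bu_L)=\sigma_-\le\sigma_+=w_R-\Omega(\bu_R).
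\]
Thus the data are in case (ii).

If $\mathcal V=\emptyset$, then $p$ is continuous at $\sigma_-=\sigma_+$ by \eqref{ss}. The two waves have a common final pressure $p_*>0$, and the equality $\sigma_-=\sigma_+$ is \eqref{match}. By Proposition \ref{mono}, the left side of \eqref{match} is an increasing homeomorphism of $(0,\infty)$ onto $(-\Omega(\bu_L)-\Omega(\bu_R),\infty)$. Thus the data are in case (i), and $p_*$ and both waves are determined.

The two cases exclude each other, so there is at most one admissible solution.

\subsection{Existence of solutions to the Riemann problem}
In case (i), let $p_*$ be the root of \eqref{match}, and join the $1$-wave and the $3$-wave with final pressure $p_*$. At the junction $j=0$ and $p=p_*$ on both sides. Hence $j$, $jV^\pm\pm pe^{\pm\sigma}$ and $jz$ are continuous there, and \eqref{cons} holds on $\bbr$.

In case (ii), both $\Omega(\bu_L)$ and $\Omega(\bu_R)$ are finite. Take the two waves with final pressure $0$, and place a vacuum on $[\sigma_-,\sigma_+]$. All densities and fluxes tend to $0$ at $\sigma_\pm$, so \eqref{cons} again holds on $\bbr$.

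In both cases we obtain an admissible solution. By Proposition \ref{waves}, the pressure is monotone in each wave and $j\,dS\ge0$. This proves Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{main2}}
Condition \eqref{class} gives $\phi(I)\le C(I^a+I^{a+2})$, so \eqref{hyp} holds. Propositions \ref{genuine} and \ref{lax} give genuine nonlinearity and the equivalence of the entropy conditions. In the construction of Proposition \ref{waves}, an affine profile produces a single shock, and a strictly convex isentrope produces a single rarefaction wave.

It remains to evaluate $\Omega$ along the isentrope. There $Q/q^2\le X+\sqrt\Lambda$, $pX=hT$ and $p\sqrt\Lambda\le\sqrt{hT}$. As $c_V$ is bounded,
\[
\Omega(\bu_0)\le\int_0^{T_0}\big(hT+\sqrt{hT}\big)(c_V+1)\,\frac{dT}T<\infty .
\]
If $z_0=0$, then \eqref{ep}, \eqref{theta} and \eqref{LG} give $Q^2=X^2+h^2\Lambda=X^2e_p$. Hence $Q/q^2=\sqrt{e_p}/(e+p)$, which is \eqref{Omega0}. \qed

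\section{Conclusions}
The Riemann problem for the generalized Synge energy is uniquely solvable for every spectrum satisfying \eqref{hyp}. The construction depends on the gas through the bound $0<\Theta'<13/20$, which the translational motion of the molecules already guarantees. The spectrum affects the structure of the waves through the sign of $G$. This sign is positive for all polytropic gases, and can change for a gas with two internal levels. Our uniqueness statement concerns self-similar solutions; uniqueness among all entropy weak solutions is not addressed.

\appendix
\section*{Appendix 1: Moment identities and proof of Proposition \ref{thermo}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The representation $K_2(\xi)/\xi=\int_1^\infty e^{-\xi E}E\sqrt{E^2-1}\,dE$ gives
\begin{equation}\label{Zrep}
Z(\gamma)=\int_{[0,\infty)}\int_\mu^\infty e^{-\gamma\varepsilon}\,\mu^{-3}\varepsilon\sqrt{\varepsilon^2-\mu^2}\,d\varepsilon\,\phi(dI).
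\end{equation}
By \eqref{hyp} this is finite for all $\gamma>0$. Let $\av{\cdot}$ denote the mean for the probability measure obtained by dividing the integrand by $Z$. All moments of $\varepsilon$ are finite. Differentiation in $\gamma$ gives
\begin{equation}\label{cum}
\begin{gathered}
r=\gamma\av\varepsilon,\qquad c_V=\gamma^2\operatorname{Var}\varepsilon,\qquad
\kappa:=\gamma^3\av{(\varepsilon-\av\varepsilon)^3},\\
\gamma\frac{dr}{d\gamma}=r-c_V,\qquad \gamma\frac{dc_V}{d\gamma}=2c_V-\kappa .
\end{gathered}
\end{equation}

In both appendices we integrate by parts against this measure, in the manner of Stein's method. Let $\tau=\varepsilon-\mu^2/\varepsilon$, so that $0<\tau<\varepsilon$. Since
\[
\partial_\varepsilon\big(\tau\,\varepsilon\sqrt{\varepsilon^2-\mu^2}\big)=3\varepsilon\sqrt{\varepsilon^2-\mu^2},
\]
we have
\[
\gamma\av{\tau\psi}=3\av\psi+\av{\tau\,\partial_\varepsilon\psi}
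\]
for $\psi=1$, $\psi=\varepsilon$ and $\psi=\tau$. These three choices give
\[
\gamma\av\tau=3,\qquad \gamma^2\operatorname{Cov}(\tau,\varepsilon)=3,\qquad
\gamma^2\operatorname{Var}\tau=\gamma\Big\langle\tau\Big(1+\frac{\mu^2}{\varepsilon^2}\Big)\Big\rangle .
\]
The first identity yields $r>3$. Moreover,
\[
\tau\Big(1+\frac{\mu^2}{\varepsilon^2}\Big)=\varepsilon-\frac{\mu^4}{\varepsilon^3}<\min\{2\tau,\varepsilon\}.
\]
By the Cauchy--Schwarz inequality,
\[
9\le c_V\,\gamma^2\operatorname{Var}\tau<c_V\min\{6,r\}.
\]
Hence $c_V>3/2$ and $rc_V>9$. \qed

\section*{Appendix 2: Proof of Propositions \ref{genuine} and \ref{nonconvex}}

We first express $G$ through the moments. Put $\rho=1/(r+1)$ and $\nu=1/(c_V+1)$. Then $\Theta'=\rho+\nu$ and $\Theta\,\frac d{dH}=-\nu\gamma\frac d{d\gamma}$. By \eqref{cum},
\[
\Theta\Theta''=\rho\nu-\rho^2+\nu^3(2c_V-\kappa).
\]
Hence $G=\nu^3(2c_V-\kappa)+(1-\nu)(2-\nu-3\rho)$, that is,
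\begin{equation}\label{Gform}
(c_V+1)^3G=2c_V-\kappa+c_V(c_V+1)\Big(2c_V+1-\frac{3(c_V+1)}{r+1}\Big).
\end{equation}
Since $r>3$, the last bracket exceeds $(5c_V+1)/4$. Since $c_V>3/2$, we obtain
\begin{equation}\label{Glow}
(c_V+1)^3G>2c_V-\kappa+\frac{85}{16}\,c_V .
\end{equation}

\begin{proof}[Proof of Proposition \ref{genuine}]
By \eqref{Zrep}, the variable $\varepsilon>1$ has a density proportional to $e^{-\gamma\varepsilon}g(\varepsilon)$, where $g$ does not depend on $\gamma$. Put
\[
b(\varepsilon)=1+(\varepsilon-1)\frac{g'(\varepsilon)}{g(\varepsilon)} .
\]
We claim that $b$ takes its values in an interval of length $5$ contained in $(0,\infty)$.

If $\phi=\delta_0$, then $g=\varepsilon\sqrt{\varepsilon^2-1}$ and $b=3-1/\varepsilon-1/(\varepsilon+1)\in[3/2,3]$. Under \eqref{class}, substitute $I=\lambda(\varepsilon-1)$, with $\mu=1+I$ as before, to get
\[
g(\varepsilon)=(\varepsilon-1)^{3/2}\,\varepsilon\int_0^1(1-\lambda)^{1/2}(\varepsilon+\mu)^{1/2}\mu^{-3}\phi(I)\,d\lambda .
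\]
We may differentiate under the integral, because $\phi(I)+|I\phi'(I)|\le CI^a$ for bounded $I$, and $a>-1$. It follows that $b$ is a weighted average over $\lambda$ of
\[
\frac52+\frac{I\phi'(I)}{\phi(I)}
+\Big[\Big(1-\frac1\varepsilon\Big)+\frac12\Big(1-\frac2{\varepsilon+\mu}\Big)-3\Big(1-\frac1\mu\Big)\Big].
\]
The square bracket is at most $3/2$. Since $\varepsilon\ge\mu$, it is at least $-\frac32(1-1/\mu)\ge-3/2$. Hence $a+1\le b\le a+6$, and the claim is proved.

Let $y=\gamma(\varepsilon-1)$, with density $\varpi$ on $(0,\infty)$. Its variance is $c_V$ and its third central moment is $\kappa$. We have $(y\varpi)'=(b-y)\varpi$, and $y\varpi\to0$ as $y\to0$. Thus for every polynomial $\psi$,
\[
\av{(y-b)\psi(y)}=\av{y\psi'(y)}.
\]
Taking $\psi=1$ gives $m:=\av y=\av b$. Next take $\psi=(y-m)^2-c_V$. Then
\[
\av\psi=0,\qquad \av{|\psi|}\le2c_V,\qquad \av{y\psi}=\kappa,\qquad \av{y\psi'}=2c_V .
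\]
If $b_0$ is the midpoint of the interval containing the values of $b$, then
\[
\kappa-2c_V=\av{(b-b_0)\psi}\le\frac52\cdot2c_V=5c_V .
\]
By \eqref{Glow}, $(c_V+1)^3G>5c_V/16>0$.

Finally, $\psi=y-m$ gives $c_V=m+\av{(b-b_0)(y-m)}\le b_0+\frac52+\frac52\sqrt{c_V}$. So $c_V$ is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonconvex}]
Fix $\gamma>1$. Choose $N$ so that, at this value of $\gamma$, the level $I=1$ has probability $\gamma^{-2}$ under the measure in \eqref{Zrep}. Write $y=\gamma(\varepsilon-1)=\gamma I+R$, where $R=\gamma(\varepsilon-\mu)\ge0$. Given $I$, the density of $R$ is proportional to
\[
R^{1/2}\Big(1+\frac R{\gamma\mu}\Big)\Big(2+\frac R{\gamma\mu}\Big)^{1/2}e^{-R}.
\]
As $\gamma\mu\ge1$, the first two moments of $R$ are bounded by an absolute constant. Also $\av{(\gamma I)^2}=1$ and $\av{(\gamma I)^3}=\gamma$. Hence $\av y$ and $\av{y^2}$ are bounded independently of $\gamma$, while $\av{y^3}\ge\gamma$. Therefore $c_V\le C$ and $\kappa\ge\gamma-C$, with $C$ absolute. If $\gamma$ was chosen large enough, \eqref{Gform} gives $G<0$ at $T=1/\gamma$.

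For this $N$, we cannot have $G\le0$ at all temperatures. Otherwise, by \eqref{LG}, $X$ would be a positive, strictly decreasing and concave function of $p\in(0,\infty)$ along an isentrope, which is impossible. So $G$ changes sign.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSM} M. Berbel, S. Serna and A. Marquina, Exact Riemann solver for non-convex relativistic hydrodynamics, \emph{J. Fluid Mech.} 975 (2023).

\bibitem{BB} S. Bianchini and A. Bressan, Vanishing viscosity solutions of nonlinear hyperbolic systems, \emph{Ann. of Math.} 161 (2005), 223--342.

\bibitem{Calvo} J. Calvo, On the hyperbolicity and causality of the relativistic Euler system under the kinetic equation of state, \emph{Commun. Pure Appl. Anal.} 12 (2013), 1341--1347.

\bibitem{Chen} J. Chen, Conservation laws for relativistic fluid dynamics, \emph{Arch. Ration. Mech. Anal.} 139 (1997), 377--398.

\bibitem{Dafermos} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.

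\bibitem{Ibanez} J. M. Ib\'a\~nez, I. Cordero-Carri\'on, J. M. Mart\'i and J. A. Miralles, On the convexity of relativistic hydrodynamics, \emph{Class. Quantum Grav.} 30 (2013), 057002; arXiv:1302.3758.

\bibitem{Israel} W. Israel, Relativistic theory of shock waves, \emph{Proc. Roy. Soc. London Ser. A} 259 (1960), 129--143.

\bibitem{Lax} P. D. Lax, Hyperbolic systems of conservation laws II, \emph{Comm. Pure Appl. Math.} 10 (1957), 537--566.

\bibitem{Liu} T.-P. Liu, The Riemann problem for general systems of conservation laws, \emph{J. Differential Equations} 18 (1975), 218--234.

\bibitem{MM} J. M. Mart\'i and E. M\"uller, The analytical solution of the Riemann problem in relativistic hydrodynamics, \emph{J. Fluid Mech.} 258 (1994), 317--333.

\bibitem{MP} R. Menikoff and B. J. Plohr, The Riemann problem for fluid flow of real materials, \emph{Rev. Mod. Phys.} 61 (1989), 75--130.

\bibitem{PR} S. Pennisi and T. Ruggeri, Relativistic extended thermodynamics of rarefied polyatomic gas, \emph{Ann. Physics} 377 (2017), 414--445.

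\bibitem{PMM} J. A. Pons, J. M. Mart\'i and E. M\"uller, The exact solution of the Riemann problem with non-zero tangential velocities in relativistic hydrodynamics, \emph{J. Fluid Mech.} 422 (2000), 125--139.

\bibitem{RTX} T. Ruggeri, F. Thein and Q. Xiao, Self-similar radially symmetric solutions of the relativistic Euler equations with Synge energy, arXiv:2511.18971.

\bibitem{RXZ} T. Ruggeri, Q. Xiao and H. Zhao, The Riemann problem of relativistic Euler system with Synge energy, arXiv:2001.04128. See also: Nonlinear hyperbolic waves in relativistic gases of massive particles with Synge energy, \emph{Arch. Ration. Mech. Anal.} 239 (2021), 1061--1109.

\bibitem{Smith} R. G. Smith, The Riemann problem in gas dynamics, \emph{Trans. Amer. Math. Soc.} 249 (1979), 1--50.

\bibitem{ST} J. Smoller and B. Temple, Global solutions of the relativistic Euler equations, \emph{Comm. Math. Phys.} 156 (1993), 67--99.

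\bibitem{SS} J. Speck and R. M. Strain, Hilbert expansion from the Boltzmann equation to relativistic fluids, \emph{Comm. Math. Phys.} 304 (2011), 229--280.

\bibitem{Synge} J. L. Synge, \emph{The Relativistic Gas}, North-Holland, 1957.

\bibitem{Taub} A. H. Taub, Relativistic Rankine--Hugoniot equations, \emph{Phys. Rev.} 74 (1948), 328--334.

\bibitem{Thorne} K. S. Thorne, Relativistic shocks: the Taub adiabat, \emph{Astrophys. J.} 179 (1973), 897--907.

\bibitem{Wendroff} B. Wendroff, The Riemann problem for materials with nonconvex equations of state II: General flow, \emph{J. Math. Anal. Appl.} 38 (1972), 640--658.

\end{thebibliography}

\end{document}
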